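\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Aut{{\rm Aut}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\Spin{{\rm Spin}}
\def\Stab{{\rm Stab}}
\def\Res{{\rm Res}}
\def\Pic{{\rm Pic}}
\def\Spec{{\rm Spec}\,}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}

\title{Twisted Bhargava cubes over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Savin classified the generic twisted Bhargava cubes of an \'etale
cubic algebra $E$, over a field of characteristic not $2$ or $3$, by twisted
composition algebras and by embeddings of $E$ into $9$-dimensional
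Freudenthal-Jordan algebras. We extend both classifications to all cubes, all
cubic algebras and all commutative base rings. When $E$ is not \'etale they
separate: composition algebras are parametrized by the lattice of cubes, and
Jordan algebras by the dual lattice. As an application, the class group of a
cubic number field is identified with a set of $\SL_2$-orbits of dual cubes.
\end{abstract}

\maketitle

\section{\bf Introduction}

Bhargava's account \cite{B1} of Gauss composition is built on the action of
$\SL_2(\Z)^3$ on $\Z^2\otimes\Z^2\otimes\Z^2$. This representation comes from
the Heisenberg parabolic subgroup of $\Spin_8$, so it can be twisted by any
\'etale cubic algebra $E$ over a field $F$. The rational orbits of the twisted
form were studied by Kable and Yukie \cite{KY}. For
${\rm char}(F)\neq 2,3$, Gan and Savin \cite[Theorem 1.1]{GS1} proved that the
generic orbits correspond to twisted composition algebras of $E$-dimension $2$,
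and also to embeddings of $E$ into Freudenthal-Jordan algebras $J$ of dimension
$9$. They also computed the stabilizers.

Parts of this picture have since been extended. Degenerate cubes over fields
of characteristic $0$ are discussed in \cite{GS2}. Embeddings of an \'etale $E$
into $J$ are treated over all fields in \cite{GP}. The closest integral result
is due to Pollack \cite{P}. For an order $E$ in an \'etale cubic algebra, over
a domain of characteristic $0$, he parametrized the $\SL_2(E)$-orbits of
nonzero discriminant by balanced ideals of $E\otimes S$, with $S$ a quadratic
ring. These results do not extend the correspondence between cubes and Jordan
algebras across a prime where $E$ ramifies. That correspondence uses Springer's
decomposition $J=E\oplus E^{\perp}$, which fails at such a prime.

\vskip 5pt

Now let $R$ be any commutative ring, and let $E$ be any cubic $R$-algebra,
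that is, a commutative $R$-algebra which is projective of rank $3$. Put
$E^\vee=\Hom_R(E,R)$. The group scheme
\[ M_E=\{g\in\GL_2(E):\det(g)\in R^\times\} \]
acts on two modules,
\[ V_E=R\oplus E\oplus E\oplus R\quad\text{and}\quad
   V_E^*=R\oplus E^\vee\oplus E^\vee\oplus R. \]
The trace form gives an equivariant map $\iota:V_E\to V_E^*$, which is an
isomorphism exactly when $E$ is \'etale. The two modules carry quartic forms
$\Delta$ and $\Delta^*$ with $\Delta^*\circ\iota={\rm disc}(E)\cdot\Delta$;
see Section \ref{S:cubes}.

By a {\em cube} we mean an object of the quotient groupoid $[V_E/M_E](R)$: an
$M_E$-torsor together with an element of the corresponding twist of $V_E$.
{\em Dual cubes} are defined in the same way from $V_E^*$. If $R$ is a field, a
semilocal ring or a principal ideal domain, all torsors are trivial, and
isomorphism classes are simply $M_E(R)$-orbits. A cube or dual cube is
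{\em generic} if its quartic invariant is a unit. We prove:

\begin{thm}\label{T:main}
Let $R$ be a commutative ring and let $E$ be a cubic $R$-algebra.
\vskip 5pt

\noindent (i) There are equivalences of groupoids, compatible with base change,
between
\begin{itemize}
\item[(a)] cubes and oriented $E$-twisted composition algebras of rank $2$;
\item[(b)] dual cubes and oriented admissible pairs $(J,i)$, where $J$ is a
cubic Jordan algebra of rank $9$ and $i:E\hookrightarrow J$ is an embedding.
\end{itemize}
In particular, stabilizers are identified with automorphism group schemes. The
map $\iota$ corresponds to Springer's construction $C\mapsto E\oplus C$.
\vskip 5pt

\noindent (ii) Forgetting the orientation gives equivalences between
\begin{itemize}
\item[(a)] generic cubes and nonsingular $E$-twisted composition algebras of
rank $2$;
\item[(b)] generic dual cubes and all pairs $(J,i)$ in which $J$ is a
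Freudenthal-Jordan algebra of rank $9$.
\end{itemize}
\vskip 5pt

\noindent (iii) A generic cube $c$, or a generic dual cube $P$, determines an
\'etale quadratic $R$-algebra $K$. Let $U_{E,K}$ be the group scheme of
elements of $E\otimes K$ of norm $1$ over $E$, define $U_{R,K}$ likewise, and
put
\[ T_{E,K}=\ker(N_{E\otimes K/K}:U_{E,K}\to U_{R,K}),\qquad
   T^*_{E,K}=U_{E,K}/U_{R,K}. \]
There are exact sequences
\begin{gather*}
1\longrightarrow T_{E,K}\longrightarrow\Stab(c)\longrightarrow\Z/2\Z
\longrightarrow 1,\\
1\longrightarrow T^*_{E,K}\longrightarrow\Stab(P)\longrightarrow\Z/2\Z .
\end{gather*}
The last arrow is surjective exactly over the open subset of $\Spec R$ where
$E$ is Gorenstein. In both sequences, elements with nontrivial image in
$\Z/2\Z$ act on the kernel by inversion.
\end{thm}

When $R$ is a field of characteristic not $2$ or $3$ and $E$ is \'etale, parts
(ii) and (iii) give the theorem of Gan and Savin. In that case the two kernels
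in (iii) are the two tori compared by their exceptional Hilbert 90
\cite[\S 11]{GS1}.

\vskip 5pt

We now define the terms. Write $\Tr$ and $N$ for the trace and norm of $E$, and
$z^\#$ for the adjoint, so that $zz^\#=N(z)$. An {\em orientation} of a
projective $E$-module $C$ of rank $2$ is an invertible $R$-submodule
$L\subset\wedge^2_EC$ such that $E\otimes_RL\to\wedge^2_EC$ is bijective.

An {\em $E$-twisted composition algebra of rank $2$} is such a module $C$, with
an $E$-quadratic form $Q:C\to E$ and an $R$-quadratic map $\beta:C\to C$, such
that for $z\in E$ and $v\in C$:
\begin{itemize}
\item[(T1)] $\beta(zv)=z^\#\beta(v)$;
\item[(T2)] $Q(\beta(v))=Q(v)^\#$;
\item[(T3)] $N_C(v):=b_Q(v,\beta(v))$ lies in $R$;
\item[(T4)] $\beta(zv,\beta(v))=\big(\Tr(zQ(v))-zQ(v)\big)\,v$.
\end{itemize}
Here $b_Q(v,w)$ and $\beta(v,w)$ are the polarizations. The algebra is
{\em nonsingular} if $b_Q$ is a perfect pairing. The first three axioms are
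Springer's. They imply (T4) if the algebra is nonsingular and $E$ is
Gorenstein. An orientation of the algebra is an orientation $L$ of $C$ such
that
\begin{itemize}
\item[(O1)] $P(v):=v\wedge\beta(v)$ lies in $L$;
\item[(O2)] the derivative $\partial_wP(v)$ equals
$(\Tr\otimes 1_L)(w\wedge\beta(v))$.
\end{itemize}
Condition (O2) is automatic if $E$ is Gorenstein.

A {\em cubic Jordan algebra} is a cubic norm structure $(J,1,\#,N_J)$, as
recalled in \S\ref{SS:jordan}. It is a {\em Freudenthal-Jordan algebra} of rank
$9$ if it becomes the algebra of $3\times3$ matrices over an fppf cover. A
{\em pair} $(J,i)$ consists of $J$ and an {\em embedding} $i:E\to J$, meaning a
split injection of $R$-modules which preserves $1$, $\#$ and the norm. Write
$X\times Y$ for the polarization of $\#$ and $T_J$ for the trace. The pair is
{\em admissible} if
\begin{itemize}
\item[(A1)] the rule $z\cdot X=-z\times X$ makes $J/E$ a projective $E$-module
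of rank $2$;
\item[(A2)] for $X\in J$, the endomorphism $Y\mapsto X\times Y$ of $J$ has
trace $-2T_J(X)$.
\end{itemize}
An orientation of the pair is an orientation of $J/E$ which contains all the
elements $X\wedge X^\#$. The dual cube of the pair is then just the cubic map
\[ J/E\longrightarrow L,\qquad X\longmapsto X\wedge X^\#. \]
For oriented pairs, (A2) is automatic if $E$ is Gorenstein or if
${\rm disc}(E)$ is not a zero divisor. It plays the role of the condition on
left multiplication in the definition of a quaternion ring in \cite{GL}.

\vskip 5pt

Over $\Z$ we obtain a description of ideal classes of cubic rings by cubes,
which may be compared with Bhargava's description \cite{B2} by
$2\times3\times3$ boxes.

\begin{thm}\label{T:class}
Let $E$ be a cubic $\Z$-algebra. The $\SL_2(E)$-orbits on
$\{P\in V_E^*:\Delta^*(P)=1\}$ are in bijection with the isomorphism classes of
$E$-modules $I$, free of rank $3$ over $\Z$, for which $E\to\End_\Z(I)$ is split
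injective. The dual cube of $I$ is $X\wedge X^\#$ on $\End_\Z(I)/E$. If $E$ is
Gorenstein, for instance the ring of integers of a cubic field, these classes
form $\Pic(E)$.
\end{thm}

The main work lies in the statements (b). Proposition \ref{P:rigid} shows that
$X\wedge X^\#$ determines the whole pair $(J,i)$, with no complement to $E$
being given. Proposition \ref{P:exist} constructs a pair from any dual cube, as
an explicit lattice in Springer's algebra over the fraction field of a universal
base. The statements (a) stay closer to \cite{GS1}, from which we take the
formulas for $Q$ and $\beta$ and the use of bases $\{v,\beta(v)\}$; see also
\cite[\S 4.2]{SV}. Reduction to a universal base is a standard device in this
subject, as in \cite{Wo}. The inverse different already occurs in the study of
cubic rings in the exceptional Jordan algebra in \cite{GG} and \cite{EG}.

In the last section we prove Theorem \ref{T:class}. We also show by examples
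that the orientation, (T4) and (A2) cannot be omitted, and that the two
classifications in (ii) are really different when $E$ is not \'etale.

\vskip 10pt

\section{\bf Cubic Algebras}

\subsection{\bf Conventions.}
Quadratic and cubic maps between finitely generated projective $R$-modules are
homogeneous polynomial maps. All identities, and all conditions such as (T3) or
(O1), are required to hold after every base change. ``Locally'' refers to the
Zariski topology of $\Spec R$. A {\em cover} is a faithfully flat $R$-algebra
of finite presentation. Quotients and exact sequences of groups are those of
fppf sheaves.

\subsection{\bf The universal case.}\label{SS:univ}
If $z\in E$ has characteristic polynomial $t^3-\Tr(z)t^2+S(z)t-N(z)$, then
$z^\#=z^2-\Tr(z)z+S(z)$. We write $x\times y$ for the polarization of $\#$.

Locally $E$ has a basis $\omega_0=1,\omega_1,\omega_2$. After translating
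$\omega_1$ and $\omega_2$ by scalars we have $\omega_1\omega_2\in R$. The
multiplication table then depends on four arbitrary constants, the coefficients
of the index form $z\mapsto 1\wedge z\wedge z^2$, and ${\rm disc}(E)$ is the
discriminant of this binary cubic form; see \cite[\S 4]{GGS} and \cite{GL}. So
$E$ is locally a base change of a cubic algebra over a polynomial ring over
$\Z$, which is \'etale over the fraction field.

We may adjoin further indeterminates for the coordinates of finitely many
elements of $E$, $E^\vee$ or $\End_R(E)$. A polynomial identity in such
elements therefore holds in general once it holds for $E=F^3$, with $F$ a field
of characteristic $0$. We call this {\em reduction to the split case}. For
example,
\begin{equation}\label{E:basic}
1\times x=\Tr(x)-x,\qquad (xy)^\#=x^\#y^\#,\qquad
x(x\times y)+x^\#y=\Tr(x^\#y).
\end{equation}

\subsection{\bf Gorenstein algebras.}
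Over an algebraically closed field $k$, a cubic algebra is either generated by
one element or isomorphic to $k\oplus\m$ with $\m^2=0$. The algebra $E$ is
{\em Gorenstein} if $E^\vee$ is an invertible $E$-module. This is equivalent to
each of the following: no geometric fiber is $k\oplus\m$; the coefficients of
the index form generate the unit ideal; $E$ has a basis $1,t,t^2$ over a cover.

\subsection{\bf Polynomial maps on $E^2$.}
We write $v=(x,y)$ for an element of $E^2$.

\begin{lemma}\label{L:div}
(i) A polynomial identity in $x\in E$ which holds for invertible $x$ holds for
all $x$.

\noindent (ii) If $h:E^2\to E$ is polynomial and $h(v)v=0$, then $h=0$.

\noindent (iii) If $\beta:E^2\to E^2$ is quadratic and $v\wedge\beta(v)=0$,
then $\beta(v)=\ell(v)v$ for a unique $R$-linear map $\ell:E^2\to E$.

\noindent (iv) If $d\in E$ and $Ed\subset R$, then $d=0$.
\end{lemma}

\begin{proof}
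Work locally, with $x=\sum x_j\omega_j$ and $y=\sum y_j\omega_j$. The
polynomial $N(x)$ is monic in $x_0$, hence not a zero divisor. This gives (i).
The ring of polynomial maps $E^2\to E$ is a polynomial ring in the two elements
$x,y$ over $E[x_1,x_2,y_1,y_2]$. This gives (ii) and (iii). In (iv) we have
$d\in R$ and $d\omega_1\in R$, so $d=0$.
\end{proof}

Let $C$ be a projective $E$-module and $\Lambda$ a projective $R$-module, both
finitely generated. As in Ferrand's work \cite{Fe}, a {\em norm law} is a cubic
map $P:C\to\Lambda$ with $P(zv)=N(z)P(v)$.

\begin{lemma}\label{L:norm}
The norm laws $E^2\to\Lambda$ are exactly the maps
\begin{equation}\label{E:P}
P(x,y)=aN(x)+e(x^\#y)+f(xy^\#)+bN(y)
\end{equation}
with $a,b\in\Lambda$ and $e,f\in\Hom_R(E,\Lambda)$. The quadruple $(a,e,f,b)$
is determined by $P$.
\end{lemma}

\begin{proof}
These maps are norm laws by (\ref{E:basic}). Conversely, each component
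$P_{jk}$ of bidegree $(j,k)$ of a norm law is a norm law. For invertible $x$ we
get $P_{30}(x,y)=N(x)P(1,0)$ and
\[ P_{21}(x,y)=N(x)P_{21}(1,x^{-1}y)=e(x^\#y),\qquad e=P_{21}(1,\cdot). \]
Now use Lemma \ref{L:div}(i), and argue symmetrically for $P_{12}$ and $P_{03}$.
\end{proof}

\subsection{\bf Oriented modules.}\label{SS:orient}
Let $L_0=R\subset E=\wedge^2_E(E^2)$. We view $E^2$ as row vectors and let $g$
act by $v\mapsto vg^{-1}$. Then $M_E$ is the automorphism group scheme of
$(E^2,L_0)$. It is isomorphic to $\Res_{E/R}\SL_2\rtimes\mathbb G_m$, so it is
smooth.

If $R$ is semilocal, then so is $E$, and every oriented module $(C,L)$ is
isomorphic to $(E^2,L_0)$. The same holds if $R$ is a principal ideal domain,
since Serre's splitting theorem gives $C\cong E\oplus\wedge^2_EC$ in dimension
at most $1$. In general, $(C,L)$ is locally isomorphic to $(E^2,L_0)$. By
descent, oriented modules are the same as $M_E$-torsors.

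We record one more observation. Let $P:C\to\wedge^2_EC$ be a polynomial map,
and suppose that over a cover its coefficients span an orientation. This span
commutes with flat base change, so the coefficients span an orientation $L$
over $R$. It is the only orientation containing the values of $P$, because an
inclusion of orientations becomes an equality after applying the faithfully
flat functor $E\otimes_R-$.

\vskip 10pt

\section{\bf Twisted Composition Algebras}

\subsection{\bf The algebra $C_E$.}\label{SS:CE}
As in \cite{GS1}, let $C_E$ be $E^2$ with
\[ Q(x,y)=xy,\qquad \beta(x,y)=(y^\#,x^\#). \]
By reduction to the split case, this is a nonsingular twisted composition
algebra, oriented by $L_0$. It has $N_C=N(x)+N(y)$ and $P=N(x)-N(y)$.

Let $E^1$ be the group scheme of elements of norm $1$. The maps
$(x,y)\mapsto(px,p^{-1}y)$, for $p\in E^1$, and $(x,y)\mapsto(y,x)$ are
automorphisms of $C_E$. They give
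\begin{equation}\label{E:autC}
\Aut(C_E)=E^1\rtimes\Z/2\Z .
\end{equation}
Indeed, if an automorphism sends $(1,0)$ to $(p,r)$, then $pr=0$ and
$N(p)+N(r)=1$. So $N(p)$ and $N(r)$ are complementary idempotents of $R$.
Localizing, and exchanging the coordinates if necessary, we may assume that
$N(p)=1$. Then $r=0$. Since $Q$ is preserved, $(0,1)$ is sent to $(0,p^{-1})$.

\subsection{\bf A derivative formula.}
The next lemma, applied to $B(v,w)=v\wedge w$, shows that (O2) is automatic in
the Gorenstein case.

\begin{lemma}\label{L:grad}
Let $E$ be Gorenstein. Let $B:C\times C\to E$ be $E$-bilinear, let $\beta$ be a
quadratic map satisfying {\rm (T1)}, and suppose that
$\Phi(v)=B(v,\beta(v))$ lies in $R$. Then
$\partial_w\Phi(v)=\Tr(B(w,\beta(v)))$.
\end{lemma}

\begin{proof}
Fix $v$ and $w$. Put $p=B(w,\beta(v))$ and
$\lambda(y)=\partial_{yw}\Phi(v)$. The map $(x,y)\mapsto\Phi(xv+yw)$ is a norm
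law. By Lemma \ref{L:norm}, its part of bidegree $(2,1)$ is
\[ \lambda(x^\#y)=p\,x^\#y+x\,B(v,\beta(xv,yw)). \]
Set $\mu=\lambda-\Tr(p\,\cdot)\in E^\vee$. By (\ref{E:basic}), we have
$\mu(x^\#y)\in xE$, and this persists after every base change.

Passing to a cover, assume that $E$ has a basis $1,t,t^2$. Extend scalars to a
second copy $R'=R[\theta]$ of $E$. The element $x=t-\theta$ is killed by the
$R'$-algebra map $E\otimes R'\to R'$ sending $t$ to $\theta$. Hence, for
$y\in E$,
\[ 0=\mu(x^\#y)=\mu(t^\#y)-\theta\,\mu((1\times t)y)+\theta^2\mu(y). \]
As $1,\theta,\theta^2$ are independent over $R$, we get $\mu=0$. Evaluating at
$1$ gives the lemma.
\end{proof}

\subsection{\bf Nonsingular algebras.}

\begin{prop}\label{P:nonsing}
Let $(C,Q,\beta)$ satisfy {\rm (T1)--(T3)}, with $C$ of rank $2$ and $b_Q$
perfect. Assume either that {\rm (T4)} holds or that $E$ is Gorenstein. Then $C$
becomes isomorphic to $C_E$ over a cover. In particular, it satisfies
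{\rm (T4)} and has a unique orientation.
\end{prop}

\begin{proof}
{\em Step 1. Over a cover there is $v$ such that $Q(v)$ is a unit and
$\{v,\beta(v)\}$ is a basis.} These conditions define an open subscheme of the
affine space $C$, so it suffices to find $v$ when $R=k$ is an algebraically
closed field. Then $Q$ is hyperbolic, say $Q=xy$. We must show that, for each
of the finitely many $k$-algebra maps $\chi:E\to k$, the polynomial
$\chi(v\wedge\beta(v))$ is nonzero. If it were zero, we would have
$\chi(\beta(v))=\ell(v)\cdot(\chi(x),\chi(y))$ for a $k$-linear form $\ell$. By
(T2),
\[ \ell^2\,\chi(x)\chi(y)=\chi(x^\#)\chi(y^\#). \]
So $\ell^2$ would be nonzero of bidegree $(1,1)$ in $(x,y)$, which is
impossible.

\vskip 3pt
{\em Step 2. In the basis $v$, $w=\beta(v)$, the maps $Q$ and $\beta$ depend
only on $q=Q(v)$ and $n=N_C(v)$.} We have
\[ Q(xv+yw)=qx^2+nxy+q^\#y^2,\qquad
   \beta(xv+yw)=x^\#w+\beta(xv,yw)+y^\#\beta(w). \]
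If (T4) holds, it determines $\beta(xv,w)$. If $E$ is Gorenstein, then the
derivative of (T2) and Lemma \ref{L:grad} give, for $u\in C$,
\[ b_Q(w,\beta(v,u))=q\times b_Q(v,u),\qquad
   b_Q(v,\beta(v,u))=\Tr(b_Q(u,w))-b_Q(u,w), \]
which determines $\beta(v,yw)$. In either case, (T1) and Lemma \ref{L:div}(i)
then determine $\beta(xv,yw)$.

It remains to determine $\beta(w)$. The coefficient of $t^2$ in (T2), applied
to $v+tw$, determines $Q(\beta(v,w))+b_Q(w,\beta(w))$, and hence
$b_Q(w,\beta(w))$. The part of (T3) at $xv+w$ which is linear in $x$ reads
\[ x\,b_Q(v,\beta(w))+b_Q(w,\beta(xv,w))\in R. \]
By Lemma \ref{L:div}(iv), this determines $b_Q(v,\beta(w))$. Since $b_Q$ is
perfect, $\beta(w)$ is determined.

\vskip 3pt
{\em Step 3.} Over a further cover, choose a root $\nu$ of $t^2-nt+N(q)$ and a
scalar $x$ with $x^3=\nu$. Both are units. The vector $v'=(x,q/x)$ of $C_E$ has
$Q(v')=q$ and $N_C(v')=n$. The Gram matrix of $v',\beta(v')$ equals that of
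$v,w$, so these vectors form a basis. Step 2 now gives $C\cong C_E$. The
assertion about orientations follows from \S\ref{SS:orient}.
\end{proof}

\vskip 10pt

\section{\bf Jordan Algebras Containing $E$}

\subsection{\bf Cubic Jordan algebras.}\label{SS:jordan}
We follow \cite{Mc} and \cite{GPR}. Let $J$ be a finitely generated projective
$R$-module with an element $1$, a quadratic map $\#:J\to J$ and a cubic form
$N_J$, such that $1^\#=1$ and $N_J(1)=1$. Put
\[ T_J(X)=\partial_XN_J(1),\qquad
   T_J(X,Y)=T_J(X)T_J(Y)-\partial_X\partial_YN_J(1). \]
Then $J$ is a cubic Jordan algebra if
\[ X^{\#\#}=N_J(X)X,\quad \partial_YN_J(X)=T_J(X^\#,Y),\quad
   1\times X=T_J(X)-X. \]
The first axiom shows that $\#$ determines $N_J$. Its linearizations are
\begin{align}
X^\#\times(X\times Y)&=N_J(X)Y+T_J(X^\#,Y)X,\label{E:lin1}\\
(X\times Y)^\#+X^\#\times Y^\#&=T_J(X^\#,Y)Y+T_J(Y^\#,X)X.\label{E:lin2}
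\end{align}
The basic example is $M_3(R)$, with the adjugate and the determinant. There
\begin{equation}\label{E:cross}
X\times Y=XY+YX-\tr(X)Y-\tr(Y)X+\tr(X)\tr(Y)-\tr(XY).
\end{equation}
As an endomorphism in $Y$, this has trace $(6-9-1+3-1)\tr(X)=-2\tr(X)$. So
every Freudenthal-Jordan algebra of rank $9$ satisfies (A2).

\subsection{\bf Springer's construction.}\label{SS:springer}
Given a twisted composition algebra $C$, put $J=E\oplus C$, $1=(1,0)$ and
\begin{equation}\label{E:springer}
\begin{aligned}
(z,v)^\#&=(z^\#-Q(v),\ \beta(v)-zv),\\
N_J(z,v)&=N(z)+N_C(v)-\Tr(zQ(v)).
\end{aligned}
\end{equation}
Suppose that $R$ is a field of characteristic $0$, that $E$ is \'etale and that
$C$ is nonsingular. Then Springer's theorem says that $J$ is a
Freudenthal-Jordan algebra; see \cite[Theorem 38.6]{KMRT} and
\cite[\S 4]{GS1}. Its trace form is $\Tr(zz')+\Tr(b_Q(v,v'))$.

\subsection{\bf The norm law of a pair.}\label{SS:data}
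Let $(J,i)$ be a pair satisfying (A1), and put $C=J/E$. Choose an $R$-linear
section $s:C\to J$. Define $q:C\to E$, $\beta_s:C\to C$,
$\gamma:E\times C\to E$ and $\tau:E\times C\to R$ by
\begin{gather*}
s(v)^\#=-q(v)+s(\beta_s(v)),\qquad z\times s(v)=\gamma(z,v)-s(zv),\\
\tau(z,v)=T_J(z,s(v)).
\end{gather*}
The maps $q$, $\beta_s$ and $\gamma$ determine $\#$ on $J=E\oplus s(C)$. Any
other section is $s+\ell$ with $\ell\in\Hom_R(C,E)$, and
\begin{equation}\label{E:change}
\beta_{s+\ell}(v)=\beta_s(v)-\ell(v)v.
\end{equation}
Hence the cubic map
\[ P_J:C\longrightarrow\wedge^2_EC,\qquad P_J(v)=v\wedge\beta_s(v), \]
does not depend on $s$.

Take $X=s(v)$ and $Y=z\in E$ in (\ref{E:lin2}) and (\ref{E:lin1}), and reduce
modulo $E$. This gives
\begin{align}
\big(\tau(z^\#,v)-z\gamma(z,v)\big)v&=\beta_s(zv)-z^\#\beta_s(v),
\label{E:R1}\\
\big(\Tr(zq(v))-zq(v)\big)v&=\beta_s(zv,\beta_s(v))+\gamma(z,v)\beta_s(v)
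+\tau(z,\beta_s(v))v.\label{E:R2}
\end{align}
Wedging (\ref{E:R1}) with $zv$ shows that $P_J$ is a norm law.

\subsection{\bf Rigidity.}

\begin{prop}\label{P:rigid}
Let $(J,i)$ and $(J',i')$ be admissible pairs. Every $E$-linear isomorphism
$J/E\to J'/E$ which carries $P_J$ to $P_{J'}$ lifts to a unique isomorphism of
pairs. If $E$ is Gorenstein, or ${\rm disc}(E)$ is not a zero divisor, this holds
without assuming {\rm (A2)}.
\end{prop}

\begin{proof}
An automorphism of $(J,i)$ which is trivial on $J/E$ carries $s$ to a section
$s+\ell$ with $\beta_{s+\ell}=\beta_s$. Then $\ell=0$, by (\ref{E:change}) and
Lemma \ref{L:div}(ii). This proves uniqueness, so existence may be proved
locally. Identify both quotients with $E^2$. By Lemma \ref{L:div}(iii) and
(\ref{E:change}), there are sections $s$ for $J$ and $s'$ for $J'$ with
$\beta_s=\beta_{s'}$. We show that the remaining data agree.

Fix $v$ and put
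\[ \delta(z)=\gamma(z,v)-\gamma'(z,v),\qquad
   \lambda(z)=\tau(z,v)-\tau'(z,v),\qquad r=\lambda(1)\in R. \]
By (\ref{E:R1}) and Lemma \ref{L:div}(ii), we have
$z\delta(z)=\lambda(z^\#)$. Evaluating at $z=1$ gives $\delta(1)=r$.
Differentiating at $z=1$ then gives
\begin{equation}\label{E:delta}
\delta(z)=r(\Tr(z)-z)-\lambda(z).
\end{equation}
Since $z\delta(z)\in R$ and $z(\Tr(z)-z)=S(z)-z^\#$, it follows that
\begin{equation}\label{E:modR}
rz^\#+\lambda(z)z\in R.
\end{equation}

We claim that $r=0$. The trace of $Y\mapsto s(v)\times Y$ on $J$ is the sum of
the traces of $\gamma(\cdot,v)$ on $E$ and of $\beta_s(v,\cdot)$ on $C$. So
(A2), for both algebras, gives $\tr(\delta)=-2r$. On the other hand,
(\ref{E:delta}) gives $\tr(\delta)=r(3-3)-\lambda(1)=-r$. Thus $r=0$. Without
(A2), wedging (\ref{E:modR}) with $1\wedge z$ shows that $r$ kills the
coefficients of the index form. This gives $r=0$ under either of the other
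hypotheses.

Now (\ref{E:modR}) says that $\lambda(z)z\in R$. For $z=\sum z_j\omega_j$, the
coefficient of $\omega_1$ gives the polynomial identity $\lambda(z)z_1=0$. So
$\lambda=0$, and $\delta=0$ by (\ref{E:delta}). We have shown that $\tau=\tau'$
and $\gamma=\gamma'$.

The right side of (\ref{E:R2}) is therefore the same for $J$ and $J'$. By Lemma
\ref{L:div}(ii), we get $z(q(v)-q'(v))\in R$ for all $z$, and so $q=q'$ by Lemma
\ref{L:div}(iv). Hence $z+s(v)\mapsto z+s'(v)$ is an isomorphism of pairs.
\end{proof}

\subsection{\bf Embeddings into Freudenthal-Jordan algebras.}
The regular representation embeds $E$ into $\End_R(E)$. We call this the
{\em standard pair}.

\begin{prop}\label{P:local}
Every pair $(J,i)$ in which $J$ is a Freudenthal-Jordan algebra of rank $9$
becomes isomorphic to the standard pair over a cover. Moreover, the embeddings
$E\to M_3(R)$ are exactly the split injective homomorphisms of associative
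algebras.
\end{prop}

\begin{proof}
We may assume that $J=M_3(R)$ and that $E$ has a basis $1,\omega_1,\omega_2$.
An embedding $i$ preserves traces and squares. Call $u\in R^3$ {\em cyclic} if
$z\mapsto i(z)u$ is an isomorphism $E\to R^3$. This is an open condition on
$u$.

Over an algebraically closed field $k$, either $i$ or its transpose has a
cyclic vector. Indeed, if $E=k[t]$, then $i(t)$ has minimal polynomial of
degree $3$. If $E=k\oplus\m$, then $i(\m)$ is a plane of traceless matrices of
rank at most $1$. Its nonzero elements have a common kernel or a common image.
After transposing, we may assume that they have a common kernel $H$. Being
traceless, they fill out $\Hom(k^3/H,H)$, and any $u\notin H$ is cyclic.

So, after passing to a cover and transposing where necessary, we may identify
$R^3$ with $E$ in such a way that $i(z)1=z$. Then $i(z)z=i(z)^21=z^2$. The
bilinear map $i(z)u-zu$ is therefore alternating, and it vanishes for $z=1$.
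Hence
\[ i(z)u=zu+[z,u]w \]
for some $w\in E$, where $[\,,]$ is the determinant form on $E/R$. Comparing
traces gives $[z,w]=0$ for all $z$, so $w\in R$. The equation
$i(z)^2u=i(z^2)u$, read modulo $R$, now gives $[z,u]wz\in R$. Taking
$z=\omega_1$ and $u=\omega_2$, we get $w=0$. So the pair is standard, and in
particular $i$ is multiplicative.

Conversely, let $i$ be a split injective algebra homomorphism. A $3\times 3$
matrix of square zero over a field is traceless of rank at most $1$, so the
second paragraph applies to $i$. Over a cover, $i$ is thus conjugate to the
regular representation up to transposition, and so it is an embedding.
\end{proof}

\vskip 10pt

\section{\bf $E$-twisted Bhargava Cubes}\label{S:cubes}

\subsection{\bf Dual cubes.}
By Lemma \ref{L:norm}, we may identify $(a,e,f,b)\in V_E^*$ with the norm law
(\ref{E:P}) from $E^2$ to $L_0$. Transport of structure gives the action
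\[ (g\cdot P)(v)=\det(g)^{-1}P(vg),\qquad g\in M_E. \]
For $E=R^3$ this is the action on $R^2\otimes R^2\otimes R^2$ twisted by
$\det^{-1}$, as in \cite[\S 6]{GS1}. By \S\ref{SS:orient}, a dual cube is the
same as a triple $(C,L,P)$, where $(C,L)$ is an oriented module and $P:C\to L$
is a norm law.

\subsection{\bf Cubes.}\label{SS:cubes}
For $c=(a,e,f,b)\in V_E$, let
$\iota(c)=(a,\Tr(e\,\cdot),\Tr(f\,\cdot),b)$. Following \cite[\S 10]{GS1}, put
\begin{align*}
Q_c(x,y)&=(e^\#-af)x^2+(\Tr(ef)-2ef-ab)xy+(f^\#-be)y^2,\\
\beta_c(x,y)&=\big(-ex^\#-(fx)\times y-by^\#,\ \ ax^\#+(ey)\times x+fy^\#\big).
\end{align*}
By (\ref{E:basic}), the cubic map $v\wedge\beta_c(v)$ is the norm law
$\iota(c)$.

\begin{lemma}\label{L:beta}
The map $c\mapsto\beta_c$ is a bijection from $V_E$ to the set of quadratic maps
$E^2\to E^2$ satisfying {\rm (T1)}, {\rm (O1)} and {\rm (O2)} for $L_0$.
\end{lemma}

\begin{proof}
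The three conditions hold for $\beta_c$ by reduction to the split case. Since
$\beta_c(1,0)=(-e,a)$ and $\beta_c(0,1)=(-b,f)$, the map is injective.

Let $\beta$ satisfy the three conditions, which are linear in $\beta$. By (O1),
the second coordinate of $\beta(1,0)$ and the first coordinate of $\beta(0,1)$
lie in $R$. Subtracting some $\beta_c$, we may assume that
$\beta(1,0)=\beta(0,1)=0$. By (T1), $\beta=(\beta_1,\beta_2)$ is then bilinear
in $(x,y)$. By (O2), the norm law $P=x\beta_2-y\beta_1$ vanishes together with
its first derivatives at $(1,0)$ and $(0,1)$. So $P=0$ by Lemma \ref{L:norm}.
The two terms of $P$ have different bidegrees, and hence $\beta=0$.
\end{proof}

The set in Lemma \ref{L:beta} is stable under $M_E$, and this defines the action
on $V_E$. The map $\iota$ is equivariant, so for \'etale $E$ we recover the
action in \cite{GS1}. A cube is the same as a triple $(C,L,\beta)$ satisfying
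(T1), (O1) and (O2).

\subsection{\bf Quartic invariants.}
The usual invariant of $c\in V_E$ is
\[ \Delta(c)=(ab-\Tr(ef))^2+4aN(f)+4bN(e)-4\Tr(e^\#f^\#). \]
It is the discriminant of $Q_c$, by reduction to the split case \cite{B1}.

For dual cubes, choose a basis $(\omega_j)$ of $E$. For $e\in E^\vee$, let
$\mathbf e$ be the column vector $(e(\omega_j))$, and put
\[ G_e=(e(\omega_j\omega_k)),\qquad H_e=(e(\omega_j\times\omega_k)),\qquad
   G=G_{\Tr}. \]
Thus $\det G={\rm disc}(E)$. Writing $\#$ for the adjugate of a matrix, define
\begin{equation}\label{E:disc}
\Delta^*(a,e,f,b)=a^2b^2\det G-2ab\,\mathbf e^tG^\#\mathbf f
+4a\det G_f+4b\det G_e-\mathbf e^tH_f^\#\mathbf e .
\end{equation}
A change of basis multiplies each term by the square of its determinant. For
$E=R^3$ with its basis of idempotents, the last term, sign included, is
$\sum e_j^2f_j^2-2\sum_{j<k}e_je_kf_jf_k$, and (\ref{E:disc}) is $\Delta$.
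Reduction to the split case therefore gives
\[ \Delta^*(\iota(c))={\rm disc}(E)\,\Delta(c). \]
It also shows that replacing $P(v)$ by $P(vg)$ multiplies $\Delta^*$ by
$N(\det g)^2$. Hence $\Delta^*(g\cdot P)=\det(g)^2\Delta^*(P)$ for $g\in M_E$.
The same rule follows for $\Delta$, by cancelling ${\rm disc}(E)$ over the
universal base. In particular, genericity is well defined for all cubes and
dual cubes.

\vskip 10pt

\section{\bf Explicit Parametrization}

This section proves Theorem \ref{T:main}(i).

\subsection{\bf From cubes to composition algebras.}\label{SS:ia}
Over a field of characteristic $0$, with $E$ \'etale and $c$ generic, the triple
$(E^2,Q_c,\beta_c)$ satisfies (T1)--(T3) by \cite[\S 10.1]{GS1}. It satisfies
(T4) by Proposition \ref{P:nonsing}. This applies to the universal cube, so
(T1)--(T4) hold for all $R$, $E$ and $c$.

By Lemma \ref{L:div}(ii) and (iv), axiom (T4) determines $Q$ from $\beta$. So
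for any cube $(C,L,\beta)$, the local forms $Q_c$ glue to the unique $Q$ which
makes $C$ a twisted composition algebra, and every isomorphism of cubes
preserves $Q$. Together with \S\ref{SS:cubes}, this proves (i)(a).

\subsection{\bf From dual cubes to Jordan algebras.}

\begin{prop}\label{P:exist}
Suppose that $E$ has a basis $1,\omega_1,\omega_2$, and let $P\in V_E^*$. There
is an admissible pair $(J,i)$ with $J/E=E^2$ and $P_J=P$. In a suitable basis,
the form $T_J(X,Y)$ has determinant $-\Delta^*(P)^3$.
\end{prop}

\begin{proof}
The assertions are stable under base change. So we may assume that $R$ is the
polynomial ring over $\Z$ in the four constants defining $E$ and the eight
coordinates of $P=(a,e,f,b)$. Let $F$ be its fraction field. Then $E_F$ is
\'etale, and $P=\iota(c)$ for a generic cube $c=(a,\tilde e,\tilde f,b)$ over
$F$. Let $J_F=E_F\oplus E_F^2$ be Springer's algebra for $(Q_c,\beta_c)$. For
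$v=(x,y)$, put
\[ \ell(v)=\tilde e\times x-\tilde f\times y,\qquad s(v)=(\ell(v),v). \]
We claim that the lattice
\[ J=E\oplus s(E^2)\subset J_F \]
has the required properties. Call a polynomial map over $F$ {\em integral} if
it is defined over $R$. We must first show that the maps $\beta_s$, $\gamma$
and $q$ of \S\ref{SS:data} are integral.

Consider the integral bilinear maps
\begin{align*}
\kappa_e(x,y)&=(\Tr(x)-x)(e(y)-e(1)y)-e(xy)+e(x)y,\\
\gamma_e(z,x)&=e(1)(\Tr(zx)-zx)-e(zx)+e(z)x,
\end{align*}
and define $\kappa_f,\gamma_f$ similarly. They satisfy
\[ \kappa_e(x,y)=(\tilde ey)\times x-y(\tilde e\times x),\qquad
   \gamma_e(z,x)=z\times(\tilde e\times x)+\tilde e\times(zx). \]
To see this, split $E_F$ and write $\tilde e=(e_1,e_2,e_3)$, and so on. The
first coordinates of both sides are then, respectively,
\begin{gather*}
e_2x_3(y_2-y_1)+e_3x_2(y_3-y_1),\\
e_1(z_2x_2+z_3x_3)+e_2(z_2x_1+z_3x_3)+e_3(z_3x_1+z_2x_2).
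\end{gather*}
By (\ref{E:springer}), we have $\beta_s(v)=\beta_c(v)-\ell(v)v$,
$\gamma(z,v)=z\times\ell(v)+\ell(zv)$ and $\tau(z,v)=\Tr(z\ell(v))$. Using
(\ref{E:basic}) and the symmetry of $\Tr(z(x\times y))$, these become
\begin{align*}
\beta_s(v)&=\big(-e(x^\#)-\kappa_f(y,x)-by^\#,\ \
             ax^\#+\kappa_e(x,y)+f(y^\#)\big),\\
\gamma(z,v)&=\gamma_e(z,x)-\gamma_f(z,y),\\
\tau(z,v)&=e(z\times x)-f(z\times y).
\end{align*}
All three are integral.

It follows that the right side of (\ref{E:R2}) is integral. As in the proof of
Lemma \ref{L:div}, the coordinate $x$ of $v$ is a polynomial variable, so
$\Tr(zq(v))-zq(v)$ is integral. Thus each coefficient $d\in E_F$ of $q$
satisfies $Ed\subset E+F$. Write $d=d'+r$ with $d'\in E$ and $r\in F$. Then
$r\omega_1\in E+F$, which forces $r\in R$. So $q$ is integral.

Hence $\#$ is integral on $J$, and so is $N_J$, because $N_J(X)X=X^{\#\#}$. The
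axioms of a cubic Jordan algebra and condition (A2) hold in $J$, since they hold
in $J_F$. By construction, $J/E=E^2$ as an $E$-module, and
$P_J(v)=v\wedge\beta_c(v)=P(v)$.

Finally, put $D={\rm disc}(E)$. The lattice $J$ is the image of $E\oplus E^2$
under a unipotent transformation of $J_F$. By \S\ref{SS:springer}, its trace
form therefore has determinant
\[ D\cdot D^2N(\det b_{Q_c})=D^3(-\Delta(c))^3=-\Delta^*(P)^3.\qedhere \]
\end{proof}

\subsection{\bf The equivalence.}
Send an oriented admissible pair to the dual cube $(J/E,L,P_J)$. This functor
commutes with base change, and it is fully faithful by Proposition
\ref{P:rigid}. By Proposition \ref{P:exist}, every dual cube lies locally in
its image. The local pairs glue, because the lifts in Proposition \ref{P:rigid}
exist and are unique. This proves (i)(b). The last sentence of Proposition
\ref{P:rigid} now also shows that (A2) is automatic in the cases stated in the
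introduction.

For the universal $c\in V_E$, and hence for every $c$, formula
(\ref{E:springer}) defines an admissible pair. Its norm law is
$v\wedge\beta_c(v)=\iota(c)$. So $\iota$ corresponds to Springer's
construction, and Theorem \ref{T:main}(i) is proved.

\vskip 10pt

\section{\bf Generic Orbits}

\subsection{\bf Generic cubes.}
Since $\Delta(c)$ is the discriminant of $Q_c$, a cube is generic exactly when
its composition algebra is nonsingular. Proposition \ref{P:nonsing} therefore
gives Theorem \ref{T:main}(ii)(a).

By the same proposition and (\ref{E:autC}), such an algebra is the twist of
$C_E$ by a torsor under $E^1\rtimes\Z/2\Z$. Let $K$ be the \'etale quadratic
algebra given by the induced $\Z/2\Z$-torsor. The group $E^1\rtimes\Z/2\Z$ acts
on $E^1$ through $\Z/2\Z$, by inversion. The resulting twist of $E^1$ is
$T_{E,K}$, since $T_{E,R\times R}=\{(p,p^{-1}):p\in E^1\}$. This gives the
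first sequence in Theorem \ref{T:main}(iii).

\subsection{\bf The distinguished dual cube.}
Suppose that $E$ has a basis $1,\omega_1,\omega_2$, with dual basis
$\phi_0,\phi_1,\phi_2$. Put
\[ P_E=(0,-\phi_1,\phi_2,0)\in V_E^*. \]

\begin{lemma}\label{L:standard}
The standard pair is admissible and has a unique orientation. Its dual cube is
$P_E$, and $\Delta^*(P_E)=1$.
\end{lemma}

\begin{proof}
Let $J=\End_R(E)$. The rule in (A1) defines an $E$-module structure on $J/E$,
by reduction to the split case. Let $U=R\phi_1\oplus R\phi_2$, regarded inside
$J$ by $\phi\mapsto(u\mapsto\phi(u)1)$. For $\phi\in U$ we have $\tr(\phi)=0$
and $\phi^\#=0$. By (\ref{E:cross}),
\begin{equation}\label{E:zphi}
(-z\times\phi)(u)=\Tr(z)\phi(u)-\phi(zu)+\phi(z)u-\phi(u)z.
\end{equation}
This vanishes at $u=1$. So $z\otimes\phi\mapsto-z\times\phi$ maps $E\otimes U$
into $\Hom_R(E/R,E)$, which is a complement to $E$ in $J$. The map is the
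identity on $U=\Hom_R(E/R,R)$. On the quotient
$(E/R)\otimes U=\End_R(E/R)$, it induces $Y\mapsto\tr(Y)-Y$, which is an
involution because $E/R$ has rank $2$. Hence the map is bijective, and $J/E$ is
free over $E$ with basis $\phi_1,\phi_2$.

We compute $P_J$ in this basis using Lemma \ref{L:norm}. Since $\phi_j^\#=0$,
we have $a=b=0$. Let $X=-y\times\phi_2$. By (\ref{E:zphi}),
\[ X\phi_1=0,\qquad \phi_1X=\phi_2(y)\phi_1-\phi_1(y)\phi_2. \]
So $\phi_1\times X\equiv-\phi_1(y)\phi_2$ modulo $R+R\phi_1$. The part of
$(\phi_1+X)\wedge(\phi_1+X)^\#$ which is linear in $y$ is therefore
$-\phi_1(y)\,\phi_1\wedge\phi_2$. Thus $e=-\phi_1$, and by symmetry $f=\phi_2$.
The coefficients of $P_J$ span the orientation $R\,\phi_1\wedge\phi_2$, which is
unique by \S\ref{SS:orient}.

Finally, let $H=H_{\phi_2}$. Then $H_{00}=\phi_2(2)=0$ and
$H_{02}=\phi_2(1\times\omega_2)=-1$. By (\ref{E:disc}),
$\Delta^*(P_E)=H_{02}^2-H_{00}H_{22}=1$.
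\end{proof}

\subsection{\bf Generic dual cubes.}
We use Racine's classification of semisimple cubic Jordan algebras
(\cite[Theorem 1]{Ra}; see also \cite[\S 39]{GPR}), in the following special
case. Let $J$ be a cubic Jordan algebra of dimension $9$ over an algebraically
closed field $k$ of any characteristic, with $T_J(X,Y)$ nondegenerate. Then
either $J\cong M_3(k)$, or $J=k\oplus W$, where $(W,h)$ is a quadratic space
with a base point $u$, the unit is $(1,u)$, and
\begin{equation}\label{E:spin}
(\alpha,w)^\#=\big(h(w),\ \alpha\,(b_h(u,w)u-w)\big).
\end{equation}

\begin{prop}\label{P:generic}
Every generic dual cube becomes isomorphic to $P_E$ over a cover.
\end{prop}

\begin{proof}
First let $R=k$ be an algebraically closed field, and let $(J,i)$ be the pair of
a generic dual cube. Its trace form is nondegenerate by Proposition
\ref{P:exist}. Suppose that $J$ is of the form (\ref{E:spin}). Let
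$\epsilon=(1,0)$, and let $\alpha:J\to k$ be the first coordinate. Then
$X^\#+\alpha(X)X\in k1+k\epsilon$ for all $X$. Choose $z\neq0$ in $E$ with
$\alpha(z)=0$. Polarizing gives $z\times J\subset E+k\epsilon$, so
$z\cdot(J/E)$ has dimension at most $1$. This is impossible, since
$J/E\cong E^2$. Hence $J\cong M_3(k)$. By Proposition \ref{P:local} and Lemma
\ref{L:standard}, the dual cube lies in the orbit $M_E(k)\cdot P_E$.

For general $R$, work locally and consider the morphism
\[ M_E\longrightarrow\{P\in V_E^*:\Delta^*(P)\text{ is a unit}\},\qquad
   g\longmapsto g\cdot P_E, \]
between smooth $R$-schemes. On each geometric fiber it is a surjective orbit
map onto a smooth variety, hence flat. By the fiberwise criterion for flatness,
it is faithfully flat. The proposition follows.
\end{proof}

So the Jordan algebra of a generic dual cube is a Freudenthal-Jordan algebra.
Conversely, let $(J,i)$ be any pair with $J$ a Freudenthal-Jordan algebra of
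rank $9$. By Proposition \ref{P:local}, Lemma \ref{L:standard} and
\S\ref{SS:orient}, it is admissible, it has a unique orientation, and its dual
cube is generic. This proves Theorem \ref{T:main}(ii)(b).

\subsection{\bf Stabilizers.}\label{SS:stab}
Waterhouse \cite{Wa} proved that, over any commutative ring, a linear
automorphism of $M_3$ preserving the polynomial $\det$ is locally of the form
$X\mapsto gXg'$ or $X\mapsto gX^tg'$. So the cubic Jordan algebra $M_3$ has
automorphism group scheme $\PGL_3\rtimes\Z/2\Z$.

This group also acts on $M_3\times M_3^{\rm op}$, commuting with the exchange
involution. By descent, a Freudenthal-Jordan algebra $J$ is the set of symmetric
elements of an Azumaya algebra $B$ with a unitary involution $\sigma$. The
center $K$ of $B$ is an \'etale quadratic $R$-algebra, and the kernel of
$\Aut(J)\to\Aut(K)=\Z/2\Z$ is $U(B,\sigma)/U_{R,K}$.

By Proposition \ref{P:local}, an embedding $i$ extends to an algebra embedding
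$E\otimes K\to B$ whose image is its own centralizer. Hence the kernel of
$\Aut(J,i)\to\Z/2\Z$ is $U_{E,K}/U_{R,K}=T^*_{E,K}$.

To study the fiber over the nontrivial element, we may take the standard pair.
The fiber consists of the anti-automorphisms of $\End_R(E)$ which fix $E$
pointwise. These invert the conjugations by elements of $E^\times$. Locally,
such an anti-automorphism is the adjoint map of a perfect bilinear form $h$ on
$E$, unique up to a scalar, with $h(zx,y)=h(x,zy)$. Equivalently,
$h(x,y)=\lambda(xy)$ for a generator $\lambda$ of the $E$-module $E^\vee$. So
the fiber is the open subscheme of generators in the projective plane of lines
in $E^\vee$. It is smooth over $R$, and its image in $\Spec R$ is the Gorenstein
locus. This completes the proof of Theorem \ref{T:main}.

\subsection{\bf The quadratic algebra $K$.}\label{SS:K}
Fix a basis $1,\omega_1,\omega_2$, and let $H=\Stab_{M_E}(P_E)$. The character
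$\det$ on $H$ is the sign character of $H\to\Z/2\Z$. Indeed, $H$ is smooth by
\S\ref{SS:stab}, so it suffices to check this at the geometric generic point of
the universal base. There $E$ is the algebra of diagonal matrices. On the plane
spanned by two opposite off-diagonal matrix units, diagonal conjugations have
determinant $1$ and transposition has determinant $-1$.

For a generic $P\in V_E^*$, the $H$-torsor $\{g:g\cdot P_E=P\}$ induces the
$\Z/2\Z$-torsor $\Spec K$. So the function $\det$ on it defines an element
$t_P\in K$, with
\begin{equation}\label{E:t}
\bar t_P=-t_P,\qquad t_P^2=\Delta^*(P),\qquad t_{g\cdot P}=\det(g)\,t_P.
\end{equation}
In the last equation the two quadratic algebras are identified by $g$. In
particular, $K=R[\sqrt{\Delta^*(P)}]$ if $2\in R^\times$. The same argument,
using (\ref{E:autC}), then gives $K=R[\sqrt{\Delta(c)}]$ for a generic
$c\in V_E$.

\vskip 10pt

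\section{\bf Ideal Classes and Examples}

\subsection{\bf Proof of Theorem \ref{T:class}.}
Let $R=\Z$, and fix a basis $1,\omega_1,\omega_2$ of $E$. Every \'etale
quadratic $\Z$-algebra is $\Z\times\Z$. By (\ref{E:t}), a dual cube $P$ is thus
generic if and only if $\Delta^*(P)=1$. In that case exactly one of the two
homomorphisms $K\to\Z$ sends $t_P$ to $1$; call it $\pi_P$.

An element $g\in M_E(\Z)$ carries $\pi_P$ to $\pi_{g\cdot P}$ if and only if
$\det(g)=1$, and $M_E(\Z)$ contains elements of determinant $-1$. So Theorem
\ref{T:main}(ii)(b) identifies the $\SL_2(E)$-orbits with the isomorphism
classes of triples $(J,i,\pi)$, where $J$ is a Freudenthal-Jordan algebra and
$\pi:K\to\Z$ is a homomorphism.

The choice of $\pi$ selects a factor $A$ of $B=A\times A^{\rm op}$, and
identifies $J$ with $A$. Since ${\rm Br}(\Z)=0$, we have $A\cong\End_\Z(I)$ with
$I$ free of rank $3$. By Proposition \ref{P:local}, the embedding $i$ is the
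same as a split injective algebra map $E\to\End_\Z(I)$. Every algebra
isomorphism $\End_\Z(I)\to\End_\Z(I')$ is induced by an isomorphism $I\to I'$.
This gives the stated bijection.

By Proposition \ref{P:local} again, the modules $I$ which occur are those which,
locally over a cover, are isomorphic to $E$ or to $E^\vee$. If $E$ is
Gorenstein, they are the invertible modules. \qed

\subsection{\bf The orientation is needed.}
Let $F$ be a field and $E=F^3$, and write $C=E^2=C_1\oplus C_2\oplus C_3$.
Choose a nonzero bilinear map $m:C_2\times C_3\to C_1$, and put
\[ Q=0,\qquad \beta(v_1,v_2,v_3)=(m(v_2,v_3),0,0). \]
Then $\beta(\beta(v))=0$ and $\beta(zv,\beta(v))=0$. So (T1)--(T4) hold, and
(\ref{E:springer}) defines an admissible pair. The map $v\wedge\beta(v)$ is
nonzero and takes values in $\wedge^2C_1$, which meets every orientation of $C$
in $0$. Neither the algebra nor the pair can be oriented.

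\subsection{\bf The non-Gorenstein algebra.}
Let $F$ be any field and $E=F\oplus\m$ with $\m^2=0$. For $z\in E$, let
$z_0\in F$ be its residue and put $\bar z=2z_0-z$. Then $z\bar z=z_0^2$ and
$z^\#=z_0\bar z$.

\begin{itemize}
\item {\em Axiom {\rm (T4)} is needed.} On $E^2$, take $Q=xy$ and
$\beta(x,y)=(x_0\bar y,\,y_0\bar x)$. Then $Q$ is nonsingular and (T1)--(T3)
hold, with $N_C=x_0y_0(x_0+y_0)$. But $\beta(1,0)=0$, whereas in $C_E$ the map
$\beta$ sends unimodular vectors to unimodular vectors. So this triple is not a
form of $C_E$, and it does not come from a cube.
\vskip 5pt

\item {\em Condition {\rm (A2)} is needed.} On $J=E\oplus E^2$, with $v=(x,y)$
and $h=z_0+x_0$, put
\[ (z,v)^\#=(h\bar z,\,-zv),\qquad N_J(z,v)=z_0^2h. \]
The linear forms $z_0$ and $h$ take the values $hz_0$ and $z_0^2$ on $(z,v)^\#$,
and the trace form is $2z_0z_0'+hh'$. The three axioms of \S\ref{SS:jordan}
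follow at once. The pair satisfies (A1) and has $P_J=0$, so $L_0$ orients it.
For $X=(0,(1,0))$ we have $T_J(X)=1$, while $Y\mapsto X\times Y$ has trace $-1$.
So (A2) fails, and this is not the pair attached to the zero dual cube.
\vskip 5pt

\item {\em The two classifications differ.} By \S\ref{SS:stab}, the stabilizer
of $P_E$ is $\Res_{E/F}\mathbb G_m/\mathbb G_m\cong\mathbb G_a^2$, which has no
nontrivial torsors. So there is exactly one generic orbit on $V_E^*$, and
exactly one pair $(J,i)$ with $J$ a Freudenthal-Jordan algebra of rank $9$. On
the other hand, (\ref{E:autC}) is a split extension, so every \'etale quadratic
algebra is attached to some generic cube in $V_E$. For $F=\Q$ there are thus
infinitely many nonsingular $E$-twisted composition algebras of rank $2$.
\end{itemize}

\end{document}
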